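\documentclass[aps,onecolumn,amsfonts,eqsecnum,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Optimal truncation of Bohmian methods and exponentially accurate interference from real trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The derivative propagation method (DPM), Bohmian mechanics with complex action (BOMCA) and the zero-velocity complex action method (ZEVCA) all truncate one nonlinear hierarchy at some order $N$. For analytic potentials in any dimension, we bound the truncation error uniformly in $N\le c/\hbar$, for every velocity field close to the classical one. The bound has three consequences. First, the sum over crossing trajectories reproduces the wavefunction beyond caustics, nodes included, with error at most $(CN\hbar)^{\lfloor N/2\rfloor}$. This is $O(e^{-c/\hbar})$ for a suitable $N$ of order $1/\hbar$. Second, an extended hierarchy on a fixed number of real trajectories is exponentially accurate at caustics and in the forbidden region as well. Third, combined with an explicit example, the bound identifies the best possible rates. In that example the hierarchy blows up by a time of order $(N\hbar)^{-1/2}$, although the wavefunction has no node on the trajectory. Thus none of the three methods converges in general as $N\to\infty$.
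\end{abstract}

\maketitle

\section{Introduction}

\noindent Bohm's formulation of quantum mechanics\cite{bohm} replaces a wave equation by trajectories, and since the work of Lopreore and Wyatt\cite{lw} it has been pursued as a computational method. Its two standing difficulties are the evaluation of the quantum force and the singularity of that force at nodes.

DPM\cite{dpm}, BOMCA\cite{bomca} and ZEVCA\cite{zevca} address the first difficulty by carrying $N$ derivatives of the action along each trajectory. Goldfarb, Schiff and Tannor\cite{gst} showed that the three methods are a single hierarchy with different velocity fields. They also addressed the second difficulty. In a one-dimensional calculation with $N=2$, they found that the contributions of two real crossing trajectories add up to the correct nodal pattern. That finding was numerical, and the procedure failed near the caustic and in the forbidden region.

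Several questions were left open. Goldfarb and Tannor\cite{gt} asked for the convergence properties in $N$ and for rigorous rules for summing branches. Reference \cite{zevca} reports that there appears to be an optimal $N$. Schiff, Goldfarb and Tannor\cite{sgt} explained the sum over branches by a formal path integral argument and counted powers of $\hbar$ for BOMCA at fixed $N$. They asked whether the trajectories have a limit as the order increases.

More is known for other semiclassical methods. Maslov's theory gives the sum over branches to every fixed order in $\hbar$\cite{maslov}, and Gaussian beam superpositions have algebraic error bounds through caustics\cite{lrt}. Optimally truncated analytic WKB series\cite{sj} and wavepacket expansions\cite{hj} are exponentially accurate. Real substitutes for complex trajectories are studied in \cite{aguiar}. Complex time contours have been used to fix Maslov phases\cite{wt} and to carry higher WKB corrections past focal points\cite{feld}. These results do not control the Bohmian hierarchy at high order. A WKB expansion is solved one term at a time, whereas in the hierarchy the highest derivatives feed back nonlinearly on the lower ones and on the trajectory itself.

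Here we control this feedback up to $N$ of order $1/\hbar$ and show that in general it cannot be controlled further. Section \ref{general} derives the error bound, and Section \ref{specific} specializes it to the three methods. Section \ref{inter} proves the superposition rule with exponential accuracy and extends it to caustics. Section \ref{limit} establishes sharpness and divergence, and Section \ref{summary} summarizes the results and their limitations.

\section{Unified error bound for Bohmian methods}
\label{general}

\subsection{Equations of motion}

\noindent We take $H=-\frac{\hbar^2}{2}\Delta_G+V$, where $\Delta_G=\nabla\cdot G\nabla$ and $G$ is a constant real symmetric matrix. The physical case is $G=I$; a singular $G$ is needed in Section \ref{inter}. Dot products are bilinear. The substitution $\psi=e^{iS/\hbar}$ in $i\hbar\psi_t=H\psi$ gives
\begin{equation}\label{qhj}
S_t+\tfrac12\nabla S\cdot G\nabla S+V=\tfrac{i\hbar}{2}\Delta_GS .
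\end{equation}
The initial state is $e^{i\phi/\hbar+g}$. The functions $V,\phi,g$ are analytic and independent of $\hbar$.

We collect the derivatives carried along a trajectory $q(t)$ into a polynomial $s(\xi,t)$ of degree $N$, and write $S_0=s(0,t)$ and $S_1=\nabla s(0,t)$. Let $\Pi_N$ denote Taylor truncation at degree $N$ in $\xi$. The hierarchy of \cite{gst} is then
\begin{equation}\label{hier}
\dot q=v,\qquad
s_t=\Pi_N\Big[v\cdot\nabla s-\tfrac12\nabla s\cdot G\nabla s-V(q+\xi)+\tfrac{i\hbar}{2}\Delta_Gs\Big],
\end{equation}
with $s(\xi,0)=\Pi_N(\phi-i\hbar g)(q(0)+\xi)$. The velocity $v(t,q,s)$ may be any rule that is piecewise continuous in $t$ and locally Lipschitz in $(q,s)$. Time runs along a fixed piecewise smooth contour $\Gamma$ from $0$ to $T$.

Let $X(t,y)$, $P(t,y)$ be the classical trajectory, possibly complex, defined by
\[
\dot X=GP,\qquad \dot P=-\nabla V(X),\qquad X(0)=y,\qquad P(0)=\nabla\phi(y).
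\]
Put $Q=\partial X/\partial y$. The zeros of $\det Q$ are the \textit{focal times}. Fix $L\ge1$. We say that $q$ has \textit{mismatch} $\delta$ relative to $X$ if
\begin{equation}\label{adm}
|q(0)-X(0)|\le L\delta,\qquad |v-\dot X|\le L\big(\delta+|q-X|+|S_1-P|\big).
\end{equation}
Below, $C$ and $c$ are positive constants that may change from line to line. They may depend on the data, the dimension, $\Gamma$ and $L$, but never on $\hbar$, $N$, $\delta$ or the parameters $\sigma,\mu$ introduced later. Unless stated otherwise, $\hbar$ is small.

\subsection{Local solutions}
\label{local}

\noindent Consider a complex tube $|z-X(t)|<R$, $t\in\Gamma$, on which $V$ is holomorphic. A \textit{local solution} along $X$ is a function $\Psi=ae^{i\Phi/\hbar}$ on this tube, holomorphic in $z$ and piecewise smooth in $t$, with the following properties. The phase $\Phi$ is a bounded solution of the classical Hamilton-Jacobi (HJ) equation with initial value $\phi$. Both $a$ and $1/a$ are bounded uniformly in $\hbar$. Finally,
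\begin{equation}\label{loc}
(i\hbar\partial_t-H)\Psi=O(e^{-c/\hbar})\,\Psi,\qquad
\Psi(z,0)=e^{i\phi/\hbar+g}\big[1+O(e^{-c/\hbar})\big].
\end{equation}
We write $\hat S=-i\hbar\ln\Psi$, with the branch that starts near $\phi-i\hbar g$. After a decrease of $R$, $\nabla\hat S$ is bounded and $\nabla\hat S(X(t),t)=P(t)+O(\hbar)$. Moreover, $\hat S$ satisfies eq.(\ref{qhj}) with a residual $\mathcal R=O(e^{-c/\hbar})$. The same $\Psi$ serves for all sufficiently close classical trajectories, with uniform constants.

\textit{If $[0,T]$ contains no focal time, a local solution exists and is holomorphic for $t$ in a complex neighborhood of $[0,T]$.} This is the standard analytic WKB construction\cite{sj}, which we recall.

The method of characteristics gives $\Phi$. Put $a=(\det Q)^{-1/2}\beta$ and use the initial point $y$ as coordinate. The Schr\"odinger equation becomes $\beta_t=i\hbar\Lambda(t)\beta$, where $\Lambda$ is a second-order operator with bounded holomorphic coefficients on a fixed polydisc. Define $\beta_0=e^g$ and $\beta_{k+1}=i\int_0^t\Lambda\beta_k\,dt'$. Cauchy's inequality on $k$ nested polydiscs gives, on the polydisc of half the radius,
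\[
|\beta_k|\le C(Ck^2)^k|t|^k/k!\le C(C_0k)^k .
\]
Take $\beta=\sum\hbar^k\beta_k$, summed over $k\le1/(eC_0\hbar)$. Then $\beta=e^g+O(\hbar)$. The residual is $-i\hbar\Lambda$ applied to the last term, which is $O(e^{-c/\hbar})$ on a smaller polydisc. This proves eq.(\ref{loc}).

\subsection{The truncation error}

\noindent For a power series $f=\sum f_\alpha\xi^\alpha$ let $|f|_k=\sum_{|\alpha|=k}|f_\alpha|$, summed over components if $f$ is a vector. For $0<\sigma^2\le\mu\le\sigma\le1$ define
\begin{equation}
w_{2k}=\sigma^{2k},\qquad w_{2k+1}=\mu\sigma^{2k},\qquad \|f\|_{\sigma,\mu}=\sum_kw_k|f|_k .
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \textit{Suppose a local solution exists along $X$. There are $C,\sigma_0>0$ with the following property. Let $N\ge2$, let $N\hbar\le\sigma^2\le\mu\le\sigma\le\sigma_0$, and let the mismatch be $\delta\le\mu$. Then eqs.(\ref{hier}) have a solution on all of $\Gamma$, and}
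\begin{equation}\label{main}
|q-X|\le C\mu,\qquad \big\|s-\Pi_N\hat S(q+\cdot\,,t)\big\|_{\sigma,\mu}\le C^Nw_{N+1}.
\end{equation}

To prove this, put $\hat s(\xi,t)=\hat S(q(t)+\xi,t)$ and $E=s-\Pi_N\hat s$. Let $h$ consist of the terms of $\hat s$ of degrees $N+1$ and $N+2$. Subtracting the equation for $\hat s$ from eq.(\ref{hier}) yields the identity
\begin{equation}\label{err}
E_t=\mathcal L(E-h)-\Pi_N\mathcal R,
\end{equation}
where
\[
\mathcal Lf=\Pi_N\Big[-b\cdot\nabla f+\tfrac{i\hbar}2\Delta_Gf\Big],\qquad
b=\tfrac12G\nabla(\hat s+\Pi_N\hat s)-v+\tfrac12G\nabla E .
\]
The weights satisfy
\begin{equation}\label{weights}
w_{k-2}=\sigma^{-2}w_k,\qquad w_{k-1}\le w_k/\mu,\qquad w_{k+j-1}\le\kappa_jw_k\quad(j\ge1),
\end{equation}
with $\kappa_1=1$ and $\kappa_j=\sigma^{j-2}$ for $j\ge2$. When $\mu=\sigma$ we may take $\kappa_j=\sigma^{j-1}$ instead.

Suppose for the moment that, on an initial part of $\Gamma$,
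\begin{equation}\label{boot}
|q-X|\le R/2,\qquad |E|_1\le C_1\mu,\qquad \sum_{j\ge1}\kappa_j|\nabla E|_j\le C_1 .
\end{equation}
Since $\hbar\le\mu$, we have $|S_1-P|\le C(|q-X|+\mu)$. Equation (\ref{adm}) and Gronwall's inequality give $|q-X|\le C\mu$, and hence $|b|_0\le C\mu$. For small $\sigma_0$, Cauchy's inequality for $\nabla\hat s$ also gives $\sum_{j\ge1}\kappa_j|b|_j\le C$.

Now $|\nabla f|_{k-1}=k|f|_k$ and $\hbar(N+2)^2\sigma^{-2}\le4N$. By eq.(\ref{weights}), every polynomial $f$ of degree at most $N+2$ therefore obeys
\[
\|\mathcal Lf\|_{\sigma,\mu}\le CN\|f\|_{\sigma,\mu}.
\]
Cauchy's inequality gives $\|h\|_{\sigma,\mu}\le C^Nw_{N+1}$, and it bounds the norms of $E(0)$ and $\Pi_N\mathcal R$ by $Ce^{-c/\hbar}$. The latter quantity is also at most $C^Nw_{N+1}$, by the elementary inequality
\begin{equation}\label{expo}
e^{-c/\hbar}\le(k\hbar/c)^k
\end{equation}
with $k=\lfloor N/2\rfloor+1$. Gronwall's inequality in eq.(\ref{err}) costs only a further factor $e^{CN}$. Thus eq.(\ref{boot}) implies eq.(\ref{main}), with $C$ depending on $C_1$.

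It remains to verify eq.(\ref{boot}). First replace $\mu$ by $\sigma$, and take $\kappa_j=\sigma^{j-1}$ and $C_1=1$. Equation (\ref{boot}) then holds as long as $|q-X|\le R/2$ and $N\|E\|_{\sigma,\sigma}\le\sigma^2$. Both conditions hold initially for small $\sigma_0$. While they hold, eq.(\ref{main}) improves them to
\[
|q-X|\le C\sigma\le R/4,\qquad N\|E\|_{\sigma,\sigma}\le NC^N\sigma^{N+1}\le\sigma^2/2 ,
\]
where one choice of $\sigma_0$ works for all $N\ge2$. By continuity the solution exists, and these bounds hold, on all of $\Gamma$.

Finally, $NC^N\sigma^{N-2}$ is bounded uniformly in $N\ge2$, so we have obtained $N\|E\|_{\sigma,\sigma}\le C\sigma^3$. It follows that $|E|_1\le C\sigma^2\le C\mu$ and $\sum_{j\ge1}\sigma^{j-2}|\nabla E|_j\le C$. This is eq.(\ref{boot}) for the original $\mu$, and the proof is complete.

The choice $\sigma=\max(\delta,\sqrt{N\hbar})$, $\mu=\max(\delta,N\hbar)$ gives the form we use most. For $\delta\le c$ and $2\le N\le c/\hbar$,
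\begin{equation}\label{eps}
|S_0-\hat S(q,t)|\le\epsilon_N(\delta)\equiv C^N\times
\begin{cases}
\max(\delta,N\hbar)\,\max(\delta^2,N\hbar)^{N/2},&N\text{ even},\\
\max(\delta^2,N\hbar)^{(N+1)/2},&N\text{ odd}.
\end{cases}
\end{equation}
In particular, $\epsilon_N(\delta)/\hbar\le(CN\hbar)^{\lfloor N/2\rfloor}$ when $\delta\le N\hbar$.

\section{Specific choices of the velocity field}
\label{specific}

\noindent In this section $G=I$. Each method enters eq.(\ref{eps}) only through its mismatch.

\subsection{ZEVCA}

\noindent With $v=0$ and $q(0)=X(0)$, eq.(\ref{adm}) holds with $\delta=\sup|P|$. The bound thus applies near a classical trajectory at rest.

\subsection{BOMCA}
\label{bomcasec}

\noindent With $v=S_1$ and $q(0)=X(0)$ the mismatch is zero. The relative error in $\Psi$ is at most $(CN\hbar)^{\lfloor N/2\rfloor}$. At fixed $N$ this confirms the formal count of \cite{sgt}.

The root search is also solvable when $\det Q(T)\ne0$. By eq.(\ref{main}), the trajectory launched at a complex $y$ near $X(0)$ ends at $X(T,y)+m(y)$, where $m$ is continuous and $O(N\hbar)$. For $x$ near $X(T)$, the map $y\mapsto X(T,\cdot)^{-1}(x-m(y))$ sends a small closed ball into itself. Brouwer's theorem gives a BOMCA trajectory that ends exactly at $x$.

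\subsection{DPM and other real trajectories}

\noindent Let $X$ and the time be real. Then $v=\re S_1$ satisfies eq.(\ref{adm}) with $\delta=|q(0)-X(0)|$. Any prescribed path within $\delta$ of $X$ in the $C^1$ norm also has mismatch $\delta$.

Across a wavepacket of width $\sqrt\hbar$, the bound at $N=2$ gives a relative error $O(\sqrt\hbar)$, compared with $O(\hbar)$ for BOMCA. The distinction disappears at high order. For every $\delta\le c$ and $N=\lfloor c/\hbar\rfloor$, with $c$ small, $\epsilon_N(\delta)$ is exponentially small. Real and complex trajectories with the same endpoint then give the same action up to an exponentially small error.

\section{Interference with real trajectories}
\label{inter}

\subsection{The superposition rule}

\noindent We now compare the hierarchy with the exact wavefunction on $\mathbb R^d$. Let $V$ be real analytic, real valued and bounded below. Let $\phi$ and $g$ be complex-valued real-analytic functions with $\im\phi\ge0$. This covers WKB states and Gaussian wavepackets.

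Trajectories are launched from a closed ball $\Omega$ of arbitrary size. Choose $\theta\in C_c^\infty$ equal to $1$ near $\Omega$, and take
\begin{equation}\label{init}
\psi(x,0)=(2\pi\hbar)^{-d/2}\int_\Omega\psi^y(x,0)\,dy,\qquad
\psi^y(x,0)=\theta(x)\,e^{i\phi(x)/\hbar+g(x)-|x-y|^2/2\hbar}.
\end{equation}
This is $e^{i\phi/\hbar+g}$ times a window. Away from $\partial\Omega$, the window is exponentially close to $1$ inside $\Omega$ and to $0$ outside.

Call $f$ \textit{negligible} if $\|f\|_{L^2}\le Ce^{-c/\hbar}$ and $\|H^df\|_{L^2}\le C\hbar^{-C}$. The exact evolution preserves both norms. By interior elliptic regularity and Sobolev interpolation, a negligible function is $O(e^{-c/\hbar})$ uniformly on compact sets. We may therefore add any negligible function to eq.(\ref{init}). For example, the window can be omitted for a Gaussian of width $\sqrt\hbar$, centered inside $\Omega$, in a polynomial or Morse potential.

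Let $Z=\{y\in\Omega:\im\phi(y)=0\}$. For $y\in Z$ the momentum $\nabla\phi(y)$ is real and $\im\phi''(y)\ge0$, so $X(t,y)$ is a real trajectory. Call $x_*$ \textit{regular} if every $y\in Z$ with $X(T,y)=x_*$ is interior to $\Omega$ and has $\det Q(T,y)\ne0$. These points are isolated, so there are finitely many of them, $y_1,\dots,y_J$.

The corresponding trajectories may have passed any number of focal points, of any multiplicity. For each $j$ we fix a contour $\Gamma_j$ from $0$ to $T$ that avoids the real focal times and lies in the rectangle
\begin{equation}\label{rect}
0\le\re t\le T,\qquad-\eta\le\im t\le0,
\end{equation}
with $\eta$ sufficiently small. The real axis with a small semicircle \textit{below} each focal time will do.

\medskip\noindent\textbf{Theorem 2.} \textit{Let $x_*$ be regular. There is $c_0>0$ such that the following holds for real $x$ near $x_*$, $2\le N\le c_0/\hbar$ and $\delta\le c_0$. For each $j$, solve eqs.(\ref{hier}) on $\Gamma_j$ along a trajectory that ends at $x$ and has mismatch $\delta$ relative to some $X(\cdot,y)$ with $|y-y_j|\le c_0$. Then}
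\begin{equation}\label{sum1}
\psi(x,T)=\sum_{j=1}^J\exp\Big\{\frac i\hbar\big[S_0^{(j)}(T)+\varepsilon_j\big]\Big\}+O(e^{-c/\hbar}),\qquad|\varepsilon_j|\le\epsilon_N(\delta).
\end{equation}
\textit{If $\delta\le N\hbar$, then}
\begin{equation}\label{sum2}
\Big|\psi(x,T)-\sum_{j=1}^Je^{iS_0^{(j)}(T)/\hbar}\Big|\le(CN\hbar)^{\lfloor N/2\rfloor}.
\end{equation}
\textit{For $N=\lfloor c_0/\hbar\rfloor$ and every $\delta\le c_0$, the left side of eq.(\ref{sum2}) is $O(e^{-c/\hbar})$.}
\medskip

For real $\phi$ one may use the real classical trajectories that reach $x$, with $\delta=0$. For any $\phi$ one may use the BOMCA trajectories of Section \ref{bomcasec}, or the paths $X(t,y_j)+(t/T)(x-x_*)$, which are real at real times. No lower bound on $|\psi|$ is assumed, so the estimates hold at nodes.

The derivation occupies the next three subsections. Its aim is to write the exact wavefunction as a sum of local solutions, each connected to the initial state along its own contour.

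\subsection{Decomposition into beams}
\label{beams}

\noindent Equation (\ref{init}) is a Gaussian beam decomposition\cite{lrt}. Let $\psi^y(x,t)$ be the exact evolution of $\psi^y(x,0)$. If $y_0\in\Omega\setminus Z$, then $\im\phi(x)+|x-y|^2/2\ge c$ for all real $x$ and all $y$ near $y_0$. These beams are negligible.

For $y_0\in Z$ we treat $y$ as an additional coordinate of infinite mass:
\begin{equation}\label{ext}
z=(x,y),\qquad G=\operatorname{diag}(I,0),\qquad\Phi(x,y,0)=\phi(x)+\tfrac i2(x-y)^2 .
\end{equation}
The reference trajectory is $(X(t),y_0)$, where $X(t)=X(t,y_0)$, and its momentum is $(P(t),0)$. Since it is real, a complex solution $(z',p')$ of the linearized equations conserves $\im(\bar z'\cdot p')$. If $z'(0)=(x',y')$ and $p'(0)=\Phi''z'(0)$, this gives
\begin{equation}\label{pos}
\im\big(\bar z'(t)\cdot p'(t)\big)=\bar x'\cdot\im\phi''(y_0)\,x'+|x'-y'|^2 .
\end{equation}
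The component $y'$ is constant in time. If $z'(t)=0$, then $y'=0$, and eq.(\ref{pos}) forces $x'=0$. The extended problem therefore has no real focal times. Section \ref{local} provides a local solution $\Psi(x,y,t)=ae^{i\Phi/\hbar}$ for $t$ in a complex neighborhood of $[0,T]$.

Since $p'(t)=\Phi''z'(t)$, eq.(\ref{pos}) also shows that, on the trajectory and at real times,
\begin{equation}\label{pos2}
\im\Phi''\ge0,\qquad\im\Phi_{xx}>0 .
\end{equation}
Both $\Phi$ and $\nabla\Phi$ are real there. Hence $\im\Phi(x,y_0,t)\ge c|x-X(t)|^2$ for real $x$ with $|x-X(t)|\le r$, for any sufficiently small $r$.

Given such an $r$, take $\rho$ small and let $y$ be real with $|y-y_0|\le\rho$. By continuity, $\im\Phi$ has a positive lower bound on $r/2\le|x-X|\le r$, and the residual $O(e^{-c/\hbar})\Psi$ is exponentially small on $|x-X|\le r$. Multiply $\Psi$ by a smooth function of $x-X(t)$ that equals $1$ for $|x-X|\le r/2$ and vanishes for $|x-X|\ge r$. The product has exponentially small residual and initial error in $L^2$. By unitarity and Duhamel's formula, it is exponentially close to $\psi^y$ in $L^2$.

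The norm of $\psi^y$ is bounded and $|a|\ge c$. Letting $\hbar\to0$ therefore shows that $\im\Phi\ge0$ on the whole real region considered. The difference between $\psi^y$ and the cut-off $\Psi$ is consequently negligible, and
\begin{equation}\label{beam}
\psi^y(x,t)=\mathbf 1_{|x-X(t)|<r}\,\Psi(x,y,t)+O(e^{-c/\hbar}).
\end{equation}
This holds uniformly for $0\le t\le T$, $|y-y_0|\le\rho$ and $x$ in a compact set.

\subsection{Passage through focal points}
\label{focal}

\noindent Take $y_0=y_j$ and put $F(t)=\Phi_{yy}(X(t),y_j,t)$. We first show that
\begin{equation}\label{F}
\im F(t)>0\quad\text{for all }t\in\Gamma_j .
\end{equation}

Let $t$ be real, and suppose $\omega\cdot\im F(t)\,\omega=0$ for a real unit vector $\omega$. Apply eq.(\ref{pos}) to the variation with $z'(t)=(0,\omega)$. It gives $x'=y'=\omega$. The initial variation of the $x$ momentum is then $\phi''\omega$, so $Q(t)\omega=0$. This proves eq.(\ref{F}) at real times that are not focal.

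For complex times, we differentiate the HJ equation in $y$. One derivative shows that $\Phi_y$ is constant along trajectories. Thus $\Phi_y=-i(x_0-y)$, where $x_0$ is the initial position, and $\Phi_{yx}=-i\,\partial x_0/\partial x$ is invertible. Two derivatives give $\dot F=-\Phi_{yx}\Phi_{xy}$. For real $t$ and small $\lambda>0$ it follows that
\[
\omega\cdot\im F(t-i\lambda)\,\omega=f_0+\lambda f_1+O(\lambda^2),
\]
where
\[
f_0=\omega\cdot\im F(t)\,\omega\ge0,\qquad f_1=\re\big[(\Phi_{xy}\omega)\cdot(\Phi_{xy}\omega)\big].
\]
Where $f_0=0$, the semidefinite matrix $\im\Phi''$ annihilates $(0,\omega)$. There $\Phi_{xy}\omega$ is real and nonzero, so $f_1>0$. By compactness in $(t,\omega)$, there is $C$ with $Cf_0+f_1\ge c$ everywhere. Hence $f_0+\lambda f_1\ge c\lambda$ for $\lambda\le1/C$. This proves eq.(\ref{F}) for small $\eta$, and explains why the contour must pass below the axis.

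Now define, for small $\rho$,
\begin{equation}\label{branch}
\Psi_j(x,t)=(2\pi\hbar)^{-d/2}\int_{|y-y_j|\le\rho}\Psi(x,y,t)\,dy .
\end{equation}
We show that $\Psi_j$ is a local solution of the original problem along $X$ on $\Gamma_j$, in a tube of radius $R\ll\rho^2$.

We have $\Phi_y(X(t),y_j,t)=0$, and $F$ is invertible. For complex $x$ in the tube there is thus a critical point $y_c(x,t)=y_j+O(R)$, holomorphic in $(x,t)$. The critical value $\Phi_j=\Phi(x,y_c,t)$ solves the HJ equation with initial value $\phi$. By eq.(\ref{F}),
\[
\im\big[\Phi(x,y_c+u,t)-\Phi_j\big]\ge c|u|^2\quad\text{for real }u,\ |u|\le\rho .
\]
Use Stokes' theorem to translate the ball of integration by $y_c-y_j$. On the surface swept out by its boundary, $\im(\Phi-\Phi_j)\ge c\rho^2-CR>0$, so that surface contributes an exponentially small relative error. Laplace's method on the translated ball gives, uniformly in the tube,
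\begin{equation}\label{laplace}
\Psi_j=e^{i\Phi_j/\hbar}\Big[a\,\det(-i\Phi_{yy})^{-1/2}\big|_{y=y_c}+O(\sqrt\hbar)\Big].
\end{equation}
The bracket is bounded above and away from zero.

On the original ball, $\im(\Phi-\Phi_j)\ge-CR$. For small $R$, the integral of the residual of $\Psi$ is therefore $O(e^{-c/\hbar})\Psi_j$. At $t=0$, eq.(\ref{branch}) is $e^{i\phi/\hbar+g}$ times a truncated Gaussian integral, which equals $1+O(e^{-c/\hbar})$. All the requirements of Section \ref{local} are met.

\subsection{Summation of the branches}

\noindent Choose the balls $|y-y_j|\le\rho$ disjoint and inside $\Omega$. A point $y_0\in\Omega$ outside their interiors either lies outside $Z$ or has $X(T,y_0)\ne x_*$. In the second case we use eq.(\ref{beam}) with $r<|X(T,y_0)-x_*|/2$. In both cases $\psi^y(x,T)$ is exponentially small for $y$ near $y_0$ and $x$ near $x_*$. Compactness and eq.(\ref{beam}) now give
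\begin{equation}
\psi(x,T)=\sum_j\Psi_j(x,T)+O(e^{-c/\hbar}).
\end{equation}
Theorem 1, applied to each $\Psi_j$, yields eq.(\ref{sum1}).

Since $\im\Phi\ge0$ at real points, $|\Psi_j(x,T)|\le C\hbar^{-d/2}$. Equation (\ref{laplace}) then forces $\im\Phi_j(x,T)\ge0$, so $|\Psi_j(x,T)|\le C$. Removing $\varepsilon_j$ from eq.(\ref{sum1}) thus costs at most $C\epsilon_N/\hbar$ whenever $\epsilon_N\le\hbar$. Equations (\ref{eps}) and (\ref{expo}) give the remaining assertions of Theorem 2, once $c_0$ is small.

\subsection{The procedure of Goldfarb, Schiff and Tannor}

\noindent The calculation in \cite{gst} has $d=1$, $N=2$, $\phi=0$ and $g=-\alpha_0(x-x_c)^2+\text{const}$. We hold $\alpha_0>0$ fixed as $\hbar\to0$. The trajectories are Newtonian, with initial velocity $\im S_1=2\hbar\alpha_0(q(0)-x_c)$. By the implicit function theorem, each branch has one such trajectory ending at $x$. Its mismatch is $\delta=\hbar$ for a suitable $L$.

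That calculation uses real time throughout, and this is legitimate. The second derivative of $s$ equals $\dot Y/Y$, where $Y=A+2i\hbar\alpha_0B$ and $A,B$ are the real fundamental solutions of $\ddot Y=-V''(q)Y$, with $A\dot B-\dot AB=1$. A real zero $t_0$ of $A$ is simple, and the nearby zero of $Y$ is
\[
t_0+2i\hbar\alpha_0B(t_0)^2+O(\hbar^2),
\]
which lies above the axis. For small $\eta$, $Y$ therefore has no zeros in the rectangle (\ref{rect}). The equation for $S_1$ is linear, and $S_0$ follows by quadrature, so $\Gamma_j$ can be moved onto the real axis without changing $S_0(T)$. For the windowed state (\ref{init}), the procedure of \cite{gst} thus has error $O(\hbar)$ near every regular point.

\subsection{Caustics and the forbidden region}

\noindent The extended problem (\ref{ext}) has no focal points. Its hierarchy can therefore be solved in real time along a real classical trajectory $(X(t,y_k),y_k)$, whether or not that trajectory ends on a caustic. Denote the resulting polynomial in $2d$ variables by $s_k$.

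\medskip\noindent\textbf{Theorem 3.} \textit{There are finitely many points $y_k\in Z$, radii $r_k$ and disjoint cells $\Omega_k\subset\Omega$, all independent of $\hbar$ and $N$, such that for $\log_2(1/\hbar)\le N\le c/\hbar$,}
\begin{equation}\label{unif}
\psi(x,t)=(2\pi\hbar)^{-d/2}\sum_{k:\,|x-X(t,y_k)|<r_k}\ \int_{\Omega_k}e^{is_k(x-X(t,y_k),\,y-y_k,\,t)/\hbar}\,dy+O\big(\hbar^{-1-d/2}2^{-N}\big),
\end{equation}
\textit{uniformly for $0\le t\le T$ and $x$ in any compact set.}
\medskip

For each $y_0\in Z$, apply Theorem 1 to the extended problem, with $\delta=0$ and a fixed small $\mu=\sigma$. Together with Cauchy's bound on the Taylor remainder of $\hat S$, it gives $|s-\hat s|\le C2^{-N}$ for $|\xi|\le\sigma$ and $N\le\sigma^2/\hbar$. Take $r,\rho<\sigma/2$ in eq.(\ref{beam}). Since $\Psi$ is bounded at real points and $2^{-N}\le\hbar$, we have $|e^{is/\hbar}-\Psi|\le C2^{-N}/\hbar$ there.

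Finitely many of the open balls $|y-y_0|<\rho$ cover $Z$. Intersect them with $\Omega$ and remove overlaps to obtain the cells. The beams from the rest of $\Omega$ are uniformly negligible, and integration over $y$ proves eq.(\ref{unif}).

For $N$ of order $1/\hbar$ the absolute error is exponentially small at caustics of every type and in the forbidden region. No root search is required.

\section{The limit of high truncation order}
\label{limit}

\noindent The restriction $N\le c/\hbar$ belongs to the hierarchy itself, as the following example shows. Let $d=1$, $V=0$ and
\begin{equation}
\psi(x,0)=e^{-x^4/\hbar},\qquad q(0)=0 .
\end{equation}
By parity and uniqueness $S_1\equiv0$ and $q\equiv0$, so ZEVCA, BOMCA and DPM coincide. Write $\psi_N(t)=e^{iS_0(t)/\hbar}$ and $n=\lfloor N/2\rfloor$, and assume $n\ge2$.

\medskip\noindent\textbf{Theorem 4.} \textit{(a) For every $\hbar>0$, the solution of eqs.(\ref{hier}) blows up before the time $3/\sqrt{n\hbar}$, although $\psi(0,t)$ never vanishes.}

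\textit{(b) For fixed $t>0$, small $\hbar$ and $n\le c/\hbar$,}
\begin{equation}\label{lower}
|\psi(0,t)-\psi_N(t)|\ge\tfrac12\,n!\,(\hbar t^2)^n\ge\tfrac12\,(n\hbar t^2/e)^n .
\end{equation}

\textit{(c) For fixed $t>0$ and small $\hbar$, every $N$ for which $\psi_N(t)$ exists has error at least $\frac12e^{-1/(16\hbar t^2)}$.}
\medskip

The proof rests on a rotation that makes the hierarchy monotone. Put $x=\hbar^{1/4}e^{i\pi/4}y$, $\tau=\sqrt\hbar\,t$ and $u=is/\hbar$. Equations (\ref{hier}) become $u_\tau=\frac12u_{yy}+\frac12\Pi_Nu_y^2$, with $u(y,0)=y^4$. For $u=\sum_{k=0}^na_ky^{2k}$ this reads
\begin{equation}\label{mono}
\frac{da_k}{d\tau}=(k+1)(2k+1)\,a_{k+1}+2\sum_{j+l=k+1}jl\,a_ja_l,\qquad a_{n+1}=0 .
\end{equation}
Initially $a_2=1$ and the other coefficients vanish. The right side is a polynomial with nonnegative coefficients. By Picard iteration, each $a_k$ is nonnegative and nondecreasing in both $\tau$ and $n$, as long as the solutions exist.

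In particular $a_2\ge1$, and $da_k/d\tau\ge4(k-1)a_{k-1}$ for $k\ge3$. Induction gives
\begin{equation}\label{up}
a_k\ge(4\tau)^{k-2},\qquad2\le k\le n .
\end{equation}
We now descend from $a_n$ to $a_1$, keeping only the linear term of eq.(\ref{mono}). After $n-1$ integrations,
\[
a_1\ge\frac{(2n)!}{2^n}\,4^{n-2}\,\frac{(n-2)!}{(2n-3)!}\,\tau^{2n-3}\ge n!\,\tau^{2n-3}.
\]
If the solution survives until $\tau_0=\sqrt{e/n}$, then $a_1(\tau_0)\ge\tau_0^{-3}$. But $da_1/d\tau\ge2a_1^2$, so blow-up occurs no later than $\tau_0+\tau_0^3/2<3/\sqrt n$. This is the time stated in (a).

The exact value at the origin is $\psi(0,t)=(2\pi i\hbar t)^{-1/2}\int e^{-x^4/\hbar+ix^2/2\hbar t}dx$. We use two standard identities for modified Bessel functions\cite{gr}:
\[
\int_{-\infty}^\infty e^{-\alpha x^4-\beta x^2}dx=\tfrac12\sqrt{\beta/\alpha}\;e^{\beta^2/8\alpha}K_{1/4}(\beta^2/8\alpha),
\]
\[
K_\nu(e^{-i\pi}\zeta)=e^{i\pi\nu}K_\nu(\zeta)+i\pi I_\nu(\zeta).
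\]
Continuing the first from $\beta>0$ to $\beta=-i/(2\hbar t)$ gives
\begin{equation}\label{exact}
\psi(0,t)=\sqrt{2\zeta/\pi}\;e^{-\zeta}\big[\pi I_{1/4}(\zeta)+e^{-i\pi/4}K_{1/4}(\zeta)\big],\qquad\zeta=\frac1{32\hbar t^2}.
\end{equation}
The real part is positive, which completes (a). Every $\psi_N=e^{a_0}$ is real, whereas
\[
|\im\psi(0,t)|=\sqrt{\zeta/\pi}\,e^{-\zeta}K_{1/4}(\zeta)\sim2^{-1/2}e^{-2\zeta}\qquad(\zeta\to\infty).
\]
This proves (c).

For (b), let $D_k\ge0$ be the increase in $a_k$ when $n$ is replaced by $n+1$. Equations (\ref{mono}) and (\ref{up}) give $dD_k/d\tau\ge(k+1)(2k+1)D_{k+1}$ for $k\le n$, and $D_{n+1}\ge(4\tau)^{n-1}$. Hence
\[
D_0\ge\frac{(2n+2)!}{2^{n+1}}\,4^{n-1}\,\frac{(n-1)!}{(2n)!}\,\tau^{2n}\ge n!\,(\hbar t^2)^n .
\]
By monotonicity, $\psi_M-\psi_N\ge n!(\hbar t^2)^n$ for every $M\ge N+2$ for which $\psi_M$ exists.

Theorem 2 applies here with $\phi=ix^4$, $Z=\{0\}$ and $Q\equiv1$, since the window changes the initial state negligibly. For $M=\lfloor c_0/\hbar\rfloor$ it gives $|\psi-\psi_M|\le Ce^{-c_1/\hbar}$ with some $c_1>0$. If $n\hbar$ is sufficiently small, then $N+2\le M$ and $(n\hbar t^2/e)^n\ge e^{-c_1/2\hbar}$. The triangle inequality now gives eq.(\ref{lower}).

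The blow-up also affects moving trajectories. Launch BOMCA from $\hbar^{1/4}e^{i\pi/4}y_0$ with $y_0\ge0$, and measure $y$ from the trajectory. Then
\[
u_\tau=\tfrac12u_{yy}+\tfrac12\Pi_N\big[u_y-u_y(0,\tau)\big]^2-\tfrac12u_y(0,\tau)^2 .
\]
The coefficients of degree at least two obey a closed system with nonnegative coefficients. Their initial values, read from $(y_0+y)^4$, dominate those of $y^4$. The solution therefore blows up before $3/\sqrt{n\hbar}$ on this entire ray. At fixed $\hbar$ its interval of existence shrinks to zero as $N\to\infty$, so the limit asked about in \cite{sgt} does not exist in general.

\section{Summary}
\label{summary}

\noindent We have bounded the truncation error of the unified Bohmian hierarchy for all velocity fields near the classical one and all orders $N\le c/\hbar$. The superposition of real crossing trajectories, observed in \cite{gst} for $N=2$ in one dimension, holds in any dimension and after any number of focal points. Its error is at most $(CN\hbar)^{\lfloor N/2\rfloor}$ and becomes exponentially small at optimal truncation. Carrying derivatives with respect to the launch point extends exponential accuracy to caustics and to the forbidden region. The quartic example shows that the error law, the exponential floor and the range of $N$ are all sharp up to constants. The methods are therefore asymptotic, as the calculations of \cite{zevca} had suggested.

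The results have definite limits. They concern analytic data, a fixed propagation time and a bounded set of launch points, and the constants have not been optimized. Contributions smaller than the exponential remainder, such as those of deep tunneling trajectories, are not classified. Finally, Theorem 4 rules out a general convergence theorem, but it does not decide convergence for a particular Gaussian in a particular anharmonic potential.

\end{document}
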